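# A short proof of the Gaussian-selection law at the peeling threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu proved that, in the critical window for peeling a random $k$-uniform hypergraph, the count energy of an invertible Bloom lookup table is asymptotically jointly Gaussian with a score that decides whether peeling fails. We give a short proof of the full theorem. We generate the hypergraph with a Poisson cut-off line and observe that the motion of the line is exactly independent of the hypergraph. The score plus the fluctuation of the line is, up to a negligible error, a sum of i.i.d. terms. Dividing characteristic functions then gives the joint law and all its constants. The signs are handled by a second-moment argument with two independent sign assignments.

## 1. The theorem

Fix $k\ge3$. In the *Plain model*, the edges $S_1,\dots,S_d$ are independent uniform $k$-subsets of $[M]$. A *leaf* is a vertex of degree one. *Peeling* repeatedly chooses a leaf and deletes its edge. Let $Q_j$ be the number of leaves after $j$ steps, and let $\tau$ be the first $j$ with $Q_j=0$. The failure event is $F=\{\tau<d\}$. It says that the 2-core is nonempty, so it does not depend on which leaves are chosen.

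Leaves are chosen by a *rule*, meaning any function of the initial degrees and of the list of unlabelled edges deleted so far. An example is "take the smallest leaf". The rule may depend on $M$.

The edges carry deterministic signs $s_i=\pm1$, with average $\rho$. Put $\kappa=k(1-k/M)$ and
$$
C_v=\sum_{i:\,v\in S_i}s_i,\qquad T=\sum_{v}\Big(C_v-\frac{kd\rho}M\Big)^2,\qquad X=\frac{T-\kappa d}{\kappa\sqrt{2d(d-1)/(M-1)}} .
$$
Let $X_{\rm one}$ be the value of $X$ when all signs are $+1$.

Let $x$ be the positive root of $e^x-1=(k-1)x$, and set
$$
q=1-e^{-x},\qquad a=q^{k-1},\qquad \mu=x/a,\qquad \theta=(k-1)/k,
$$
$$
\beta=-kae^{-x},\qquad \sigma^2=qe^{-x}\Big(1-\frac{ka}{k-1}\Big),\qquad \eta=\frac{ae^{-x}(x-2)}{\sqrt2\,\sigma}.
$$
Here $\sigma^2>0$. Indeed, $k-1=(e^x-1)/x\ge e^{x/2}$, so $a\le\exp(-(k-1)e^{-x})\le e^{-1/(k-1)}<\theta$.

Throughout, $M\to\infty$ in the critical window
$$
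\frac dM=\frac\mu k+\frac r{\sqrt M}+o(M^{-1/2}),\qquad r\in\mathbb R,\qquad \rho\to\rho_\infty\in[-1,1].
$$

To define the score, put
$$
h(y)=y(1-e^{-y}),\qquad g(u)=\mu u-h(\mu u^\theta),\qquad u_j=1-j/d,
$$
$$
j_*=d(1-q^k),\qquad m=\lfloor j_*-M^{7/8}\rfloor .
$$
The bottleneck of peeling is at step $j_*$. Our precritical score is the centred number of leaves shortly before it:
$$
R=\frac{Q_m-Mg(u_m)}{x\sqrt M}\quad\text{if }\tau\ge m,\qquad R=0\quad\text{otherwise}.
$$
It does not depend on the signs and is invariant under permutations of the edge labels.

**Theorem** (Wu [1, Theorem 3]). *In the Plain model, for any rule, the following hold.*

*(i) The pair $\big(X_{\rm one},(R-\beta r)/\sigma\big)$ converges in law to a standard bivariate normal with correlation $\eta$, and $\Pr(F\triangle\{R\le0\})\to0$.*

*(ii) The pair $\big(X,(R-\beta r)/\sigma\big)$ converges in law to a standard bivariate normal with correlation $c=\eta\rho_\infty^2$.*

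*(iii) With $z=-\beta r/\sigma$, we have $\Pr(F)\to\Phi(z)$ and*
$$
\sup_{t\in\mathbb R}\left|\Pr(X\le t\mid F)-\frac{\Phi_2(t,z;c)}{\Phi(z)}\right|\to0 .
$$

Here $\Phi$ and $\Phi_2(\cdot,\cdot;c)$ are the standard univariate and bivariate normal distribution functions.

Wu's statement asserts that such a score exists, and his construction uses the whole degree histogram at step $m$. Section 7 shows that his score equals $R+o_p(1)$, so we recover the theorem for it too.

## 2. Previous work and what is new

The Gaussian window for the failure probability comes from the work of Amraoui, Montanari, Richardson and Urbanke [2] and of Dembo and Montanari [3]. Both obtain the variance from differential equations for covariances. Janson and Luczak [5] proved the analogue for cores of graphs by a functional martingale limit theorem. The joint law with the energy is due to Wu [1], whose proof is the only one I know.

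The contribution here is a simpler proof, which also shows that the leaf count alone suffices as a score.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Following the peeling | Fluid equations for all degrees, backward weights, degree truncation, drift estimates, concentration | One exact identity and Donsker's theorem |
| Joint Gaussian law | De-Poissonized occupancy CLT, then a stable martingale CLT | The i.i.d. CLT and a quotient of characteristic functions |
| Constants | A variance integral along the trajectory | Poisson moments |
| Signs | Overlap-graph self-averaging, a sign-flipping coupling, cumulants of all orders, a separate endpoint case | One unconditional CLT applied twice |

Several ingredients are borrowed.

- The cut-off line is Kim's [6], and is closely related to the death process of Janson and Luczak [4].
- Independence of a jump chain from its jump times is a classical device for urns [7, 8]. Using it to deconvolve the fluctuations of peeling appears to be new.
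- Using two independent permutations is Hoeffding's idea [9].
- Lemma 4 is a standard type of quadratic-form CLT [10]. Its martingale proof appears in [1, Appendix D] for the weights $s_is_j$, where it serves another purpose.
- As in [1], we use the usual first-moment bound for small cores, and we pass to the Plain model by planting finitely many edges, an idea used in [5].

No result about random hypergraphs is assumed. We use the classical CLTs, Lévy's continuity theorem, the maximal inequalities of Kolmogorov and Doob, and the following two textbook facts.

**Donsker's theorems** [11]. Take $M$ i.i.d. processes, either rate-one Poisson counting processes or processes $y\mapsto\mathbf 1\{\zeta<y\}$ where $\zeta$ has a fixed continuous law. Their centred sum, divided by $\sqrt M$, converges weakly on bounded intervals to a continuous process. In particular, on a bounded interval its supremum norm is $O_p(1)$, and its oscillation over subintervals of length $o(1)$ is $o_p(1)$.

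**Martingale CLT** [12, Chapter 3]. Suppose a martingale difference array satisfies $\sum_j\mathbb E[\Delta_j^2\mid\mathcal F_{j-1}]\to v$ in probability, with $v$ constant, and $\sum_j\mathbb E\Delta_j^4\to0$. Then $\sum_j\Delta_j\Rightarrow N(0,v)$.

We write "whp" for "with probability tending to one".

## 3. The cut-off line is independent of the hypergraph

In Sections 3 and 4 we work in the *configuration model*, where all $n=kd$ endpoints are independent and uniform on $[M]$. Degrees count multiplicity, and $X_{\rm one}$ is defined by taking $C_v$ to be the degree of $v$. Put $n_j=k(d-j)$.

Place an independent rate-one Poisson process on each half-line $\{v\}\times(0,\infty)$, $v\in[M]$. Let $D_v(y)$ count the points on line $v$ strictly below height $y$, and let
$$
H(y)=\sum_v D_v(y)\,\mathbf 1\{D_v(y)\ge2\}.
$$
This is a sum of $M$ i.i.d. processes, and $\mathbb EH(y)=Mh(y)$.

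Let $L_0$ be the height of the $(n+1)$st lowest point. Call the $n$ points below it *stubs*, and number them in a uniformly random order. The degree of a vertex is its number of remaining stubs. For $j=0,\dots,d-1$, do the following.

1. *Choose* the stub at the leaf given by the rule. From the first time $\tau$ at which there is no leaf, choose instead the remaining stub with the smallest number.
2. Join it to the $k-1$ highest other remaining stubs, its *partners*. These $k$ stubs form an edge and are deleted. Let $L_{j+1}$ be the height of the lowest partner.

Let $G$ be the resulting hypergraph, with unlabelled edges. The first $\tau$ steps are exactly the peeling of $G$.

**Lemma 1.**

*(a) $G$ has the law of the configuration model and is independent of $(L_0,\dots,L_d)$.*

*(b) $ML_0$ is a sum of $n+1$ independent standard exponentials, and*
$$
\log\frac{L_0}{L_j}=\sum_{n_j<i<n,\ k\nmid i}\frac{E_i}{i},
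$$
*where the $E_i$ are i.i.d. standard exponentials independent of $L_0$.*

*(c) For $j\le\tau$ and $i\ge2$, a vertex $v$ has degree $i$ after $j$ steps if and only if $D_v(L_j)=i$. Hence*
$$
Q_j=n_j-H(L_j)\qquad(j\le\tau).\tag{1}
$$

*Proof.* Together the points form a Poisson process of rate $M$ with i.i.d. uniform vertex marks. This gives the law of $L_0$. It also shows that the vertices of the stubs are i.i.d. uniform and independent of all heights.

Condition on the vertices of all stubs, on the identities of the chosen stubs and partners in the first $j$ steps, and on $L_0,\dots,L_j$. We claim that the $n_j$ remaining heights are then i.i.d. uniform on $(0,L_j)$. This holds for $j=0$.

Suppose it holds for $j$. The next chosen stub is determined by the conditioning. The ranking of the other $n_j-1$ heights is uniform and independent of their order statistics. So the partners form a uniform $(k-1)$-subset of these stubs, independent of $L_{j+1}$. Given both, the remaining heights are i.i.d. uniform on $(0,L_{j+1})$. This proves the claim.

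Moreover, $\log(L_j/L_{j+1})$ is the $(k-1)$st smallest of $n_j-1$ independent standard exponentials. By memorylessness, it equals $\sum_{n_{j+1}<i<n_j}E_i/i$. **Since $n_j$ is deterministic, this conditional law does not depend on the past.** The conditional law of the partners does not depend on the levels either. So the joint law factorizes: the levels are independent of the vertices and of all the partner choices.

Choosing partners uniformly produces a uniform partition of the stubs into $k$-sets, because each partition arises from exactly one sequence of choices. This proves (a) and (b).

For (c), note that the points below $L_j$ are the remaining stubs together with some of the chosen stubs. If $j\le\tau$, every chosen stub was the last remaining stub at its vertex. So a vertex with a chosen stub has only one, has degree $0$, and satisfies $D_v(L_j)\le1$. Every other vertex has degree exactly $D_v(L_j)$. ∎

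## 4. Part (i) in the configuration model

The equation defining $x$ gives
$$
xe^{-x}=\frac q{k-1},\qquad h'(x)=q+xe^{-x}=\frac q\theta=kxe^{-x},\qquad \mu q^k=xq.\tag{2}
$$

**Lemma 2.** *There are constants $\delta\in(0,q^k)$ and $c_0>0$ such that:*

*(a) whp every nonempty set of at most $\delta d$ edges forms a hypergraph with a leaf;*

*(b) $g(q^k)=g'(q^k)=0$, and $g(u)\ge c_0(u-q^k)^2$ on $[\delta,1]$.*

*Proof.* (a) If $i$ edges have no leaf, their endpoints lie in a set of $v=\lfloor ki/2\rfloor$ vertices. For $ki\le 2M$, the probability that such edges exist is at most
$$
\binom di\binom Mv\Big(\frac vM\Big)^{ki}\le\Big(\frac{ed}i\Big)^i\Big(\frac{eki}{2M}\Big)^{ki/2}\le\big[C(i/d)^{k/2-1}\big]^i .
$$
For small $\delta$ and $i\le\delta d$, this is at most $2^{-i}$. It tends to zero for each fixed $i$, so its sum tends to zero.

(b) With $p=u^{1/k}$, we have $g(u)=\mu p^{k-1}\phi(p)$, where $\phi(p)=e^{-\mu p^{k-1}}-1+p$. Clearly $\phi(1)>0$. For $p=1-e^{-y}$, the sign of $\phi(p)$ is that of $y/(1-e^{-y})^{k-1}-\mu$.

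The derivative of this last function has the sign of $e^y-1-(k-1)y$. So its unique minimum is at $y=x$, where its value is zero. Thus $\phi>0$ on $(0,1]\setminus\{q\}$, and $\phi(q)=\phi'(q)=0$.

Finally, $\phi''(q)=(e^x-(k-1))/q$. This is positive, because the strictly convex function $e^y-1-(k-1)y$ has positive slope at its larger root. Compactness finishes the proof. ∎

**Proposition 3.** *In the configuration model, for any rule, part (i) of the Theorem holds. Moreover, whp $\tau>m$ and $\min_{j\le m}Q_j\ge M^{2/3}$.*

*Proof.* Let $J=\{j\ge0:u_j\ge\delta\}$ and $I=\{j:m\le j\le j_*+M^{7/8}\}$.

**Step 1: the line.** Put $y_j=\mu u_j^\theta$ and $\Lambda_j=\sqrt M\log(L_j/y_j)$. Uniformly on $J$,
$$
\sum_{n_j<i<n,\ k\nmid i}\frac1i=\sum_{n_j<i\le n}\frac1i-\frac1k\sum_{d-j<i\le d}\frac1i=\theta\log\frac1{u_j}+O(1/M).
$$
Lemma 1(b) therefore gives
$$
\Lambda_j=\Lambda_0-\sqrt M\sum_{n_j<i<n,\ k\nmid i}\frac{E_i-1}i+O(M^{-1/2}),\qquad \Lambda_0\Rightarrow N\Big(\frac{kr}\mu,\frac1\mu\Big).
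$$
The terms $\sqrt M(E_i-1)/i$ are independent and centred, with variances $O(1/M)$ and third absolute moments $O(M^{-3/2})$. By Kolmogorov's inequality,
$$
\max_{j\in J}|\Lambda_j|=O_p(1),\qquad \max_{j\in I}|\Lambda_j-\Lambda_m|=o_p(1).\tag{3}
$$
Since $n_m/M\to xq$ and $n/M\to\mu$, for $j=m$ their variances sum to $\theta\big(\frac1{xq}-\frac1\mu\big)+o(1)$. By Lyapunov's CLT,
$$
\Lambda_m\Rightarrow N\Big(\frac{kr}\mu,\ \frac\theta{xq}+\frac1{k\mu}\Big).\tag{4}
$$

**Step 2: the leaves.** Let $Z(y)=(H(y)-Mh(y))/\sqrt M$. The identity
$$
D\,\mathbf 1\{D\ge2\}=D-\mathbf 1\{D\ge1\}+\mathbf 1\{D\ge2\}
$$
writes $Z$ as a signed sum of three processes covered by Donsker's theorems. So $Z$ is uniformly $O_p(1)$ on $[0,2\mu]$, and its oscillation near $x$ over any interval of length $o(1)$ is $o_p(1)$.

By (1),
$$
\frac{Q_j}{\sqrt M}=\sqrt M\,g(u_j)+\xi_j\qquad(j\le\tau),\tag{5}
$$
where we define, for all $j$,
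$$
\xi_j=u_j\frac{n-\mu M}{\sqrt M}-\sqrt M\big(h(L_j)-h(y_j)\big)-Z(L_j).
$$
We have $L_j=y_je^{\Lambda_j/\sqrt M}$. Also $u_j\to q^k$ and $y_j\to x$ uniformly on $I$. Taylor's formula and (3) give $\max_{j\in J}|\xi_j|=O_p(1)$ and
$$
\xi_j=krq^k-xh'(x)\Lambda_m-Z(x)+o_p(1)\qquad\text{uniformly for }j\in I.\tag{6}
$$

By (5) and Lemma 2(b), whp $Q_j\ge M^{2/3}$ for every $j\in J$ with $j\le\tau$ and $|j-j_*|\ge M^{7/8}$. Since $Q_\tau=0$, this proves the last assertion of the proposition. Together with Lemma 2(a), it also shows that
$$
\text{whp}\quad xR=\xi_m\quad\text{and}\quad \tau\in I\cup\{d\}.\tag{7}
$$

**Step 3: the energy.** Let $P_v(y)=(D_v(y)-y)^2-D_v(y)$ and $K(y)=\sum_vP_v(y)$. Each $P_v$ is a mean-zero martingale in $y$, with $\mathbb EP_v(y)^2=2y^2$. By Doob's inequality, the oscillation of $K$ on $[\mu-M^{-1/4},\mu+M^{-1/4}]$ is $O_p(M^{3/8})$. This interval contains $L_0$ whp.

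The initial degrees are the $D_v(L_0)$. So, with all signs $+1$,
$$
K(L_0)=T-n+M(L_0-n/M)^2=T-\kappa d+O_p(1).
$$
Therefore
$$
X_{\rm one}=\frac{K(\mu)}{\mu\sqrt{2M}}+o_p(1).\tag{8}
$$

**Step 4: dividing out the line.** Combining (6), (7) and (8),
$$
(X_{\rm one},\,R)+\big(0,\,h'(x)\Lambda_m\big)=\Big(\frac{K(\mu)}{\mu\sqrt{2M}},\ \frac{krq^k-Z(x)}x\Big)+o_p(1).\tag{9}
$$
The right side has a Gaussian limit by the CLT for i.i.d. vectors. The two vectors on the left are independent by Lemma 1(a). The second has a Gaussian limit by (4), and a Gaussian characteristic function never vanishes.

Hence the characteristic function of $(X_{\rm one},R)$ converges to the quotient of two Gaussian characteristic functions. By Lévy's theorem, $(X_{\rm one},R)$ has a Gaussian limit. Its mean and covariance are obtained by subtraction, as follows.

The first coordinate has mean $0$ and variance $1$. By (2) and (4), the second has mean
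$$
\frac{krq^k}x-h'(x)\frac{kr}\mu=\frac{kra}x\big(q-h'(x)\big)=\beta r .
$$
Let $N=D_1(x)$, which is Poisson with mean $x$. Then $\operatorname{Var}(N\mathbf 1\{N\ge2\})=xq+x^2(1-q^2)$. So the second coordinate has variance
$$
\begin{aligned}
\frac qx+1-q^2-h'(x)^2\Big(\frac\theta{xq}+\frac1{k\mu}\Big)
&=\frac qx+1-q^2-\Big(\frac qx+e^{-x}+kaxe^{-2x}\Big)\\
&=qe^{-x}-kaxe^{-2x}=\sigma^2 .
\end{aligned}
$$
Since $x<\mu$, the martingale property and the identity $\mathbb E[P_1(x)N]=0$ give
$$
\mathbb E\big[P_1(\mu)\,N\mathbf 1\{N\ge2\}\big]=-\mathbb E\big[P_1(x)\mathbf 1\{N=1\}\big]=-x^2e^{-x}(x-2).
$$
The covariance is this quantity multiplied by $-1/(\sqrt2\mu x)$, namely $ae^{-x}(x-2)/\sqrt2=\eta\sigma$. This proves the joint limit.

**Step 5: the outcome.** By (6) and (7), $\varepsilon:=\max_{j\in I}|\xi_j-xR|$ is $o_p(1)$. Work on the event in (7).

If peeling fails, then $\tau\in I$. Since $g\ge0$ and $Q_\tau=0$, equation (5) gives $\xi_\tau\le0$. Hence $xR\le\varepsilon$.

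If peeling succeeds, apply (5) at $j=\lfloor j_*\rfloor$, where $Q_j\ge0$ and $g(u_j)=O(M^{-2})$. This gives $xR\ge-\varepsilon-o(1)$.

The limit law of $R$ has no atom at zero, so $\Pr(F\triangle\{R\le0\})\to0$. ∎

## 5. Part (i) in the Plain model

Call an edge *bad* if it repeats a vertex. In the configuration model, edges are bad independently with a probability $p$ satisfying $dp\to\lambda:=\mu(k-1)/2$. The Plain model is the configuration model conditioned on the event $A$ that no edge is bad. Since $\Pr(A)\to e^{-\lambda}>0$, the statement $\Pr(F\triangle\{R\le0\})\to0$ transfers at once.

For the joint law, we first show that the limit is unchanged when $l$ of the edges are prescribed. Here $l$ is fixed, and the prescribed edges are arbitrary and may depend on $M$.

Let $G$ be the whole hypergraph and $G'$ the hypergraph of its $d-l$ random edges. Use primes for the quantities of $G'$. Peel $G$, and ignore the steps that delete a prescribed edge. Every other step uses a leaf of $G'$, and that leaf is determined by the degrees of $G'$ and the edges already deleted. So this defines a rule for $G'$. If $G$ halts first, continue with the smallest leaf of $G'$. Proposition 3 applies to this rule.

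At corresponding times, the two step counts differ by at most $l$, and the two leaf counts differ by at most $kl$. Also $0\le m-m'\le l$, and one step changes a leaf count by at most $k$. Whp $Q'_j\ge M^{2/3}$ for all $j\le m'$, and in that case $\tau\ge m$ and $|Q_m-Q'_{m'}|\le2kl$. Since $u_m-u'_{m'}=O(1/M)$, we get $R=R'+o_p(1)$.

The prescribed edges change the degrees of at most $kl$ given vertices, each of bounded expected degree. So $T-T'=O_p(1)$, and $X_{\rm one}=X'_{\rm one}+o_p(1)$. Thus the limit is unchanged. Because the sequence of prescribed edges was arbitrary, the convergence is uniform over their choice.

Now let $f$ be a bounded continuous function of $(X_{\rm one},R)$, and let $\bar f$ be its mean under the Gaussian limit. By inclusion–exclusion and exchangeability,
$$
\mathbb E[f\mathbf 1_A]=\sum_{l=0}^d(-1)^l\binom dl p^l\;\mathbb E[f\mid\text{edges }1,\dots,l\text{ are bad}]\longrightarrow e^{-\lambda}\bar f .
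$$
The limit may be taken termwise, since the $l$th term is bounded by $\|f\|_\infty(dp)^l/l!$. Dividing by $\Pr(A)$ proves (i). ∎

## 6. The signs: parts (ii) and (iii)

We now work in the Plain model. Let $\chi_i=\mathbf 1_{S_i}-(k/M)\mathbf 1\in\mathbb R^M$. Then $\mathbb E\chi_i=0$ and $|\chi_i|^2=\kappa$. By symmetry, the covariance matrix of $\chi_i$ is $\kappa/(M-1)$ times the orthogonal projection onto $\mathbf 1^\perp$.

For $i<j$, put $W_{ij}=\chi_i\cdot\chi_j$. These variables are centred, pairwise uncorrelated and bounded by $k$. Their variance is $w=\kappa^2/(M-1)$. For an array $B=(B_{ij})_{i<j}$, define
$$
\nu^2=w\binom d2\asymp M,\qquad Y(B)=\frac1\nu\sum_{i<j}B_{ij}W_{ij},\qquad \|B\|^2=\binom d2^{-1}\sum_{i<j}B_{ij}^2 .
$$
Since $T=|\sum_is_i\chi_i|^2$, we have $X=Y\big((s_is_j)\big)$ and $X_{\rm one}=Y\big((1)\big)$.

**Lemma 4.** *For each real $t$, uniformly over deterministic arrays with $|B_{ij}|\le2$,*
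$$
\mathbb E\,e^{\mathrm itY(B)}=e^{-t^2\|B\|^2/2}+o(1).
$$

*Proof.* By passing to subsequences, we may assume that $\|B\|^2$ converges. The variables $\Delta_j=\sum_{i<j}B_{ij}W_{ij}$ are martingale differences when the edges are revealed in order. Their conditional variances sum to
$$
\frac\kappa{M-1}\sum_j\Big|\sum_{i<j}B_{ij}\chi_i\Big|^2=\nu^2\|B\|^2+\sum_{i<l}\Big(\frac{2\kappa}{M-1}\sum_{j>l}B_{ij}B_{lj}\Big)W_{il}.
$$
The coefficients in parentheses are $O(1)$. So the last sum has mean zero and variance $O(d^2w)=O(M)$, and is therefore $o_p(\nu^2)$.

Given $S_j$, the variables $W_{ij}$ with $i<j$ are independent, centred and bounded, with variance $w$. Hence $\mathbb E\Delta_j^4=O(dw+d^2w^2)=O(1)$, and $\sum_j\mathbb E\Delta_j^4/\nu^4\to0$. The martingale CLT applies to $\Delta_j/\nu$. ∎

*Proof of (ii).* Let $s'$ and $s''$ be uniformly random rearrangements of the sign vector, independent of each other and of $\mathcal S=(S_1,\dots,S_d)$. Set
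$$
B'_{ij}=s'_is'_j-\rho^2,\qquad B''_{ij}=s''_is''_j-\rho^2 .
$$
The edges are exchangeable and $R$ is invariant under relabelling them. Therefore
$$
(X,R)\overset{\rm law}=\big(\rho^2X_{\rm one}+Y(B'),\,R\big).\tag{10}
$$

For any sign vector, the average of its pairwise products is the square of its average, up to $O(1/d)$. The variable $\omega=d^{-1}\sum_is'_is''_i$ thus has mean $\rho^2$ and second moment $\rho^4+O(1/d)$. So $\omega\to\rho_\infty^2$ in probability. It follows that
$$
\|B'\|^2\to1-\rho_\infty^4,\qquad \|B'-B''\|^2=2-2\omega^2+O(1/d)\xrightarrow{p}2(1-\rho_\infty^4).
$$

Fix $t$, and put
$$
\psi=\mathbb E\big[e^{\mathrm itY(B')}\mid\mathcal S\big],\qquad \psi_0=e^{-t^2(1-\rho_\infty^4)/2}.
$$
Applying Lemma 4 twice, conditionally on the signs, gives
$$
\mathbb E\psi=\mathbb E\,e^{\mathrm itY(B')}\to\psi_0,\qquad \mathbb E|\psi|^2=\mathbb E\,e^{\mathrm itY(B'-B'')}\to\psi_0^2 .
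$$
Thus $\mathbb E|\psi-\psi_0|^2\to0$. By (10), for every real $t'$,
$$
\mathbb E\,e^{\mathrm i(tX+t'R)}=\mathbb E\big[\psi\, e^{\mathrm i(t\rho^2X_{\rm one}+t'R)}\big]=\psi_0\,\mathbb E\,e^{\mathrm i(t\rho^2X_{\rm one}+t'R)}+o(1).
$$
By (i), the limit is Gaussian. Its first coordinate has variance $\rho_\infty^4+(1-\rho_\infty^4)=1$, and its correlation is $\eta\rho_\infty^2$. ∎

*Proof of (iii).* We have $\{R\le0\}=\{(R-\beta r)/\sigma\le z\}$. So (i) and (ii) give $\Pr(F)\to\Phi(z)>0$ and $\Pr(X\le t,\,F)\to\Phi_2(t,z;c)$ for each $t$. Divide the second limit by the first. The limiting distribution function is continuous, so the convergence is uniform in $t$. ∎

This completes the proof of the Theorem.

## 7. Agreement with Wu's score

This section is not needed for the Theorem. It shows that nothing is lost by using the simpler score.

Let $U_i$ be the number of vertices of degree $i$ after $m$ steps, and let $b=a\,(q^k+M^{7/8}/d)^{-\theta}$. The score in [1] is
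$$
R^{\rm W}=\frac1{x\sqrt M}\Big(nq^k-\sum_{i\ge2}ib\big(1-(1-b)^{i-1}\big)U_i\Big)
$$
if $\tau\ge m$, and zero otherwise.

**Proposition 5.** *$R^{\rm W}=R+o_p(1)$. Hence the Theorem also holds with $R^{\rm W}$ in place of $R$.*

*Proof.* Since $\Pr(A)$ is bounded away from zero, it suffices to work in the configuration model. Let $U_i(y)=\#\{v:D_v(y)=i\}$. By Lemma 1(c), on $\{\tau\ge m\}$ the sum in $R^{\rm W}$ equals $H_b(L_m)$, where
$$
H_b(y)=bH(y)-b\sum_{i\ge2}i(1-b)^{i-1}U_i(y),\qquad \mathbb EH_b(y)=Mh(by).
$$

The Dvoretzky–Kiefer–Wolfowitz inequality [13] implies that an empirical distribution function of $M$ i.i.d. samples has expected uniform error at most $C/\sqrt M$, with $C$ absolute. Each $U_i(\cdot)/M$ is a difference of two such functions. So $\mathbb E\sup_y|U_i(y)-\mathbb EU_i(y)|\le2C\sqrt M$ for every $i$.

We have $b<1$ and $b\to1$, so $\sum_{i\ge2}i(1-b)^{i-1}=b^{-2}-1\to0$. Therefore, uniformly for $y\le2\mu$,
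$$
H_b(y)=Mh(by)+\sqrt M\,Z(y)+o_p(\sqrt M).
$$
Finally, $by_m=x+O(1/M)$, so $bL_m=x+x\Lambda_m/\sqrt M+O_p(1/M)$. Using $h(x)=\mu q^k$, we obtain
$$
xR^{\rm W}=krq^k-xh'(x)\Lambda_m-Z(x)+o_p(1).
$$
By (6) and (7), this equals $xR+o_p(1)$. The joint limits transfer by Slutsky's theorem. The statement about $F$ transfers because the limit law of $R$ has no atom at zero. ∎
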